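# Confining Double Negation to the Last Step

Claude

*Autonomous unpublished manuscript*

## Abstract

Beeson, Veroff, and Wos gave a sufficient condition for eliminating double negation from condensed-detachment proofs. They asked whether every tautology has a proof from Łukasiewicz's three axioms in which only the conclusion contains a double negation. We show that it does, and that the reason has nothing to do with the laws of negation. Suppose that the axioms of a finite system are free of double negation and that syllogism, permutation, and identity have double-negation-free proofs. Then every proof of $m$ steps can be replaced by a proof of $m+O(1)$ steps in which only the last step may contain a double negation. The condition is also necessary whenever the three formulas are theorems. For logics with contraposition, we extend the criterion to arbitrary axioms and give a second transformation that is polynomial in the number of symbols. Finally, we show that no computable finite test of this kind covers all axiom systems.

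## 1. Origin of the Problem

Two questions lie behind this article. Call a proof *double-negation free* if none of its deduced steps has a subformula $n(n(t))$, where $n$ is negation. Fitelson and Wos [4] asked which conditions on the axioms ensure that every double-negation-free theorem has such a proof by condensed detachment.

Beeson, Veroff, and Wos [1] found a sufficient condition. From a system L they form a system L\*, by substituting $n(x)$ for negated variables $x$ in the axioms and cancelling double negations. Their main theorem assumes double-negation-free proofs of the axioms of L\* and of three further formulas D1–D3. It concludes that a theorem, or the result of erasing double negations in a theorem, has a proof whose doubly negated subformulas all occur in its conclusion. They verified the hypothesis for two-valued and infinite-valued logic. Intuitionistic logic does not satisfy it and was treated separately, by cut elimination.

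Those proofs may carry the double negations of the conclusion through many intermediate steps. The second question, left open in [1, Section 5], is whether this can be avoided. From Łukasiewicz's three axioms, is there always a proof in which the only deduced steps containing double negation are the conclusions themselves?

An example of Ulrich [13] suggests how to proceed. He gave four double-negation-free axioms $X_1,\dots,X_4$ for two-valued logic from which the only way forward is the chain $X_4\cdot(X_3\cdot(X_2\cdot X_1))$, where the dot denotes condensed detachment. The second step contains a double negation, and the third yields Meredith's single axiom. Suppose, however, that we had the two formulas
$$(X_1\to X_2\to X_3\to X_4\to w)\to w,\qquad a\to(a\to b)\to(b\to c)\to(c\to d)\to d,$$
with the $X_j$ renamed apart. Neither contains a double negation, and a single detachment between them yields Meredith's axiom. The double negation now appears only in the unifier. We shall treat an entire proof in this way.

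## 2. Axioms, Length, and Size

Call a proof *clean* if no deduced step, except possibly the last, contains a double negation. We prove the following.

1. For double-negation-free axioms, three fixed implicational formulas can replace D1–D3 and L\*. Every theorem then has a clean proof. For a finite system, length increases by at most an additive constant (Theorem 1). This answers the second question (Theorem 5).
2. For a class of systems that includes all axiomatizations of two-valued, infinite-valued, and intuitionistic logic, an explicit test is necessary and sufficient (Theorem 2). This answers the first question for that class.
3. With contraposition, clean proofs of polynomial size exist (Theorem 3).
4. If either hypothesis defining the class is dropped, no computable finite test exists (Theorem 8).

Within the class our test is necessary, so it follows from any sufficient condition, including that of [1]. For logics without permutation, such as ticket entailment, our positive results do not apply. The bounds on length and size come from different transformations, and we do not claim that one proof attains both.

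Several tools are borrowed. The connection between condensed detachment and principal types is developed in [6], and the role of variables occurring exactly twice in [5]. Our tuples are Church's; such formulas are used to pack several axioms into one, in a method going back to Tarski [10]. Wernhard [14] uses combinators to reorganize condensed-detachment proofs, with the aim of compressing them. Naming subformulas by new variables is a device familiar from Tseitin [12]. Undecidability for axiom systems goes back to Linial and Post [7]; see also [2]. Section and step numbers in [1] refer to its arXiv version.

## 3. Formalism

Formulas are built from variables by $\to$ and $n$, and $\to$ associates to the right. Lines of proofs are identified with their alphabetic variants.

To compute $X\cdot Y$, rename $X$ and $Y$ apart, take a new variable $z$, and find a most general unifier $\sigma$ of $X$ and $Y\to z$. The result is $z\sigma$; if there is no unifier, $X\cdot Y$ is undefined. The dot associates to the left.

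A *system* is a set of axioms. The words *proof* and *theorem* refer to condensed detachment unless another rule is named. The *length* of a proof is its number of deduced steps, and its *size* is its total number of symbols. As in [1], double negations in axiom lines are not counted against a proof.

A system *admits double-negation elimination* if each double-negation-free theorem has a double-negation-free proof. The property so named in [1] lies between this one and the existence of clean proofs for all theorems.

The following formulas recur.
$$\begin{aligned}
\mathsf B'&=(x\to y)\to(y\to z)\to x\to z, &\qquad \mathsf I&=x\to x,\\
\mathsf C&=(x\to y\to z)\to y\to x\to z, & \mathsf N&=(x\to y)\to n(y)\to n(x).
\end{aligned}$$
We also write $\mathsf B=\mathsf C\cdot\mathsf B'=(y\to z)\to(x\to y)\to x\to z$. Note that $\mathsf I\cdot X=X$.

We use the deduction theorem for BCI logic [5]: if a closed $\lambda$-term uses each bound variable exactly once, then its types are provable by modus ponens from instances of $\mathsf B,\mathsf C,\mathsf I$, and hence from instances of $\mathsf B',\mathsf C,\mathsf I$.

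## 4. Condensed Detachment

An *expression* is a binary tree built from formulas, its *leaves*, by the dot. The first lemma is standard [6].

**Lemma 1.** *Rename the leaves of an expression $e$ apart. For a leaf $d$, let $t_d$ be its formula. For each inner node $d=d_1\cdot d_2$, take a new variable $t_d$ and write the equation $t_{d_1}=t_{d_2}\to t_d$. Then $e$ is defined if and only if these equations have a unifier. Its value is $t_e\sigma$, where $\sigma$ is a most general unifier.*

*Proof.* Use induction on $e=e_1\cdot e_2$. The equations for $e_1$ and $e_2$ have disjoint variables. A most general unifier of the whole set is obtained by solving these two subsets and then the equation at the root. This is exactly the computation of $e_1\cdot e_2$. ∎

A modus ponens proof tree for $F$ from instances of axioms supplies a unifier. The same tree, evaluated by condensed detachment from the axioms themselves, therefore proves a generalization of $F$. Since substitutions can be moved back to the axioms, every formula provable by modus ponens and substitution is an instance of a theorem.

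For formulas $X_1,\dots,X_k$, renamed apart, and a new variable $w$, put
$$[X_1,\dots,X_k]=(X_1\to\cdots\to X_k\to w)\to w .$$

**Lemma 2.** *$[X_1,\dots,X_k]\cdot Y=Y\cdot X_1\cdots X_k$, each side being defined when the other is.*

*Proof.* The equations for the right side are $Y=X_1\to z_1$, $z_1=X_2\to z_2$, …, $z_{k-1}=X_k\to w$. Eliminating the $z_j$ leaves $Y=X_1\to\cdots\to X_k\to w$, which is the equation solved on the left. ∎

Call a formula *tight* if each of its variables occurs exactly twice and no compound subformula occurs twice. The second condition need only be checked for subformulas $x\to y$ and $n(x)$ with $x,y$ variables.

**Lemma 3.** *If a tight formula $F$ has a modus ponens proof tree from instances of $\mathsf B',\mathsf C,\mathsf I,\mathsf N$, then the same tree proves $F$ by condensed detachment.*

*Proof.* The tree proves some $F_0$ with $F=F_0\sigma$. Interpret formulas in the integers, reading $x\to y$ as $y-x$ and $n(x)$ as $-x$. The four axioms vanish identically, and condensed detachment preserves this property. Hence no variable occurs exactly once in $F_0$.

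For each variable $x$ of $F_0$, the formula $x\sigma$ thus occurs at least twice in $F$, so it is a variable. If $\sigma$ identified two variables, their image would occur at least four times. So $\sigma$ is a renaming. ∎

*Remark.* Suppose the axioms of L are two-valued tautologies. If one of $\mathsf B',\mathsf C,\mathsf I,\mathsf N$ is provable by modus ponens and substitution, then it is a theorem. Otherwise a proper generalization would be a theorem, and by the argument just given it would contain some variable only once. Replacing one variable occurrence of the original formula by a new variable would then leave a tautology. Truth tables show that this never happens for these four formulas.

## 5. The Main Theorem

Define the following formulas, with distinct letters denoting distinct variables and $\mathsf I_j=x_j\to x_j$.
$$\begin{aligned}
\mathsf E&=((r\to r)\to p\to q)\to((s\to s)\to p)\to q,\\
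\mathsf U&=u\to b\to a\to\bigl(u\to((\mathsf E\to a\to b\to v)\to v)\to w\bigr)\to w,\\
\mathsf Q&=c\to\bigl(\mathsf U\to((c\to v')\to v')\to w'\bigr)\to w',\\
\mathsf Z&=(\mathsf I_1\to\mathsf I_2\to\mathsf I_3\to\mathsf I_4\to\mathsf I_5\to t)\to(t\to w)\to w .
\end{aligned}$$

**Lemma 4.** *The formulas $\mathsf Q$ and $\mathsf Z$ have negation-free proofs from $\mathsf B',\mathsf C,\mathsf I$. Moreover, whenever the right sides are defined,*
$$\mathsf Q\cdot X=[\mathsf U,[X]],\tag{1}$$
$$[\mathsf U,X]\cdot[\mathsf U,Y]=[\mathsf U,[\mathsf E,X,Y]],\tag{2}$$
$$[\mathsf E,X,Y]\cdot\mathsf I=(X\cdot\mathsf I)\cdot(Y\cdot\mathsf I),\tag{3}$$
$$[\mathsf U,X]\cdot\mathsf Z=X\cdot\mathsf I.\tag{4}$$

*Proof.* With $i=\lambda x.x$, the four formulas are types of the terms
$$\begin{aligned}
\epsilon&=\lambda fg.\,f\,i\,(g\,i), &\qquad \upsilon&=\lambda ubay.\,y\,u\,(\lambda t.\,t\,\epsilon\,a\,b),\\
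&\phantom{=}\ \lambda cy.\,y\,\upsilon\,(\lambda t.\,t\,c), & &\phantom{=}\ \lambda uc.\,c\,(u\,i\,i\,i\,i\,i).
\end{aligned}$$
Each bound variable is used once, and $\mathsf Q$ and $\mathsf Z$ are tight. Lemma 3 gives proofs from $\mathsf B',\mathsf C,\mathsf I$ alone, and such proofs contain no negation.

Equation (1) is substitution for $c$. Substitution for $u,b,a$ gives
$$\mathsf U\cdot X_1\cdot X_2\cdot X_3=[X_1,[\mathsf E,X_3,X_2]].$$
Applying Lemma 2 twice, we obtain (2):
$$[\mathsf U,X]\cdot[\mathsf U,Y]=[\mathsf U,Y]\cdot\mathsf U\cdot X=\mathsf U\cdot\mathsf U\cdot Y\cdot X=[\mathsf U,[\mathsf E,X,Y]].$$

By Lemma 2, the left side of (3) is $\mathsf E\cdot X\cdot Y$. This is the value of $q$ under the equations $X=(r\to r)\to p\to q$ and $Y=(s\to s)\to p$. By Lemma 1, so is the right side.

The left side of (4) is $\mathsf Z\cdot\mathsf U\cdot X$. This is the value of $w$ under the equations $\mathsf U=\mathsf I_1\to\cdots\to\mathsf I_5\to t$ and $X=t\to w$. By Lemma 1 it equals $X\cdot(\mathsf U\cdot\mathsf I\cdot\mathsf I\cdot\mathsf I\cdot\mathsf I\cdot\mathsf I)$. Finally,
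$$\mathsf U\cdot\mathsf I\cdot\mathsf I\cdot\mathsf I\cdot\mathsf I\cdot\mathsf I=[\mathsf I,[\mathsf E,\mathsf I,\mathsf I]]\cdot\mathsf I\cdot\mathsf I=[\mathsf E,\mathsf I,\mathsf I]\cdot\mathsf I=\mathsf I .\qquad∎$$

By (2), one detachment can record an inference without carrying it out, and the result is again of the form $[\mathsf U,\,\cdot\,]$. This is what keeps the cost at one new step for each old step.

**Lemma 5.** *Let $\pi$ be a proof of $T$, of length $m$, from formulas $A_1,\dots,A_k$. Then $T$ has a proof of length $k+m+1$ from $A_1,\dots,A_k,\mathsf Q,\mathsf Z$ in which, before the last step, every negation lies inside a variant of some $A_j$. If $\pi$ is a tree whose leaves have total size $\ell$, then each deduced step before the last has size $O(\ell)$.*

*Proof.* Attach a formula $F^\circ$ to each line $F$ of $\pi$. If the line is $A_j$, put $F^\circ=[A_j]$. If it is deduced as $X\cdot Y$, put $F^\circ=[\mathsf E,X^\circ,Y^\circ]$. Lemma 2 gives $[A_j]\cdot\mathsf I=A_j$. By (3) and induction, $F^\circ\cdot\mathsf I=F$ for every line.

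The new proof begins with the $k$ steps $\mathsf Q\cdot A_j=[\mathsf U,[A_j]]$. Next, for each step $F=X\cdot Y$ of $\pi$, it contains the step
$$[\mathsf U,X^\circ]\cdot[\mathsf U,Y^\circ]=[\mathsf U,F^\circ],$$
justified by (2). It ends with $[\mathsf U,T^\circ]\cdot\mathsf Z=T$, justified by (4).

Every deduced step but the last is a nested tuple whose entries are variants of $\mathsf U$, $\mathsf E$, and the $A_j$. This gives the assertion about negations. In the tree case, each leaf contributes one copy of its formula, and each node contributes a bounded number of further symbols. ∎

**Theorem 1.** *Suppose that $\mathsf B',\mathsf C,\mathsf I$ have double-negation-free proofs in L. There is a constant $c$, depending only on those proofs, with the following property. If $T$ has a proof of length $m$ that uses $k$ axioms, all double-negation free, then $T$ has a clean proof of length at most $m+k+c$. Before its last step, each negated subformula is a variant of one occurring in those axioms or in the given proofs of $\mathsf B',\mathsf C,\mathsf I$.*

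*Remarks.* The theorem applies equally to derivations from double-negation-free formulas that have double-negation-free proofs in L: one writes those proofs first. The language may contain other connectives and constants, since the construction never examines the axioms. For a finite system the bound is $m+O(1)$. It is optimal up to the additive constant, since $m$ may be the least length of any proof of $T$.

*Proof.* Write the given proofs of $\mathsf B',\mathsf C,\mathsf I$, then the negation-free proofs of $\mathsf Q$ and $\mathsf Z$ from Lemma 4, and then the proof from Lemma 5. ∎

## 6. A Necessary and Sufficient Condition

To handle axioms that contain double negation, we name their subformulas.

Let $\alpha$ be *linear*, meaning that no variable occurs in it twice. Give each subformula occurrence $s$ a new variable $y_s$. Put
$$\bar s=x\ \text{ if } s \text{ is the variable } x,\qquad \bar s=y_t\to y_u\ \text{ if } s=t\to u,\qquad \bar s=n(y_t)\ \text{ if } s=n(t).$$
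The whole formula is *positive*, and polarity is reversed in antecedents and under negations. Let $\delta_s$ be $\bar s\to y_s$ for positive $s$, and $y_s\to\bar s$ for negative $s$. List the occurrences as $s_1,\dots,s_k$, in postorder unless stated otherwise, and define
$$\alpha^\flat=\delta_{s_1}\to\cdots\to\delta_{s_k}\to y_\alpha,\qquad \mu_\alpha=\alpha\to\alpha^\flat .$$

Any formula $A$ can be written as $\alpha\sigma$, where $\alpha$ is linear and $\sigma$ maps variables to variables. Put $A^\flat=\alpha^\flat\sigma$. In $A^\flat$, negation is applied only to variables.

**Lemma 6.** *Let $\alpha$ be linear, and let the occurrences be listed in any order.*

*(i) The formula $\mu_\alpha$ is provable from $\mathsf B',\mathsf C,\mathsf I,\mathsf N$. For postorder, it has a proof tree with $O(k^2)$ leaves.*

*(ii) For any instance $\alpha\sigma$, with variables distinct from the $y_s$,*
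$$\mu_\alpha\cdot\alpha\sigma=\alpha^\flat\sigma,\qquad \alpha^\flat\sigma\cdot\underbrace{\mathsf I\cdots\mathsf I}_{k}=\alpha\sigma .$$

*Proof.* The first equation in (ii) is immediate. In the second, the detachments impose the equations $y_s=\bar s\sigma$. Their solution is $y_s=s\sigma$.

For (i), note that $\mu_\alpha$ is tight. By Lemma 3 it suffices to give a modus ponens proof. For a list $\Gamma=\gamma_1,\dots,\gamma_j$, write $\Gamma\Rightarrow X$ for $\gamma_1\to\cdots\to\gamma_j\to X$. We use the rule

> (∗) from $\Gamma\Rightarrow(X\to Y)$ and $\Delta\Rightarrow X$, infer $\Gamma,\Delta\Rightarrow Y$.

To derive it, compose $|\Delta|$ instances of $\mathsf B$ to obtain $(X\to Y)\to(\Delta\Rightarrow X)\to(\Delta\Rightarrow Y)$. By $\mathsf C$ and the second premiss, we get $(X\to Y)\to(\Delta\Rightarrow Y)$. Prefix $\Gamma$ to both sides by $|\Gamma|$ uses of $\mathsf B$, and detach the first premiss. This uses each premiss once and adds $O(1+|\Gamma|+|\Delta|)$ leaves.

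Let $\Gamma_s$ list the $\delta_t$ for the occurrences $t$ within $s$, in postorder. We prove $\Gamma_s\Rightarrow(s\to y_s)$ for positive $s$, and $\Gamma_s\Rightarrow(y_s\to s)$ for negative $s$. For a variable this is an instance of $\mathsf I$. For compound $s$, start from the appropriate one of
$$\begin{gathered}
(y_t\to t)\to(u\to y_u)\to((y_t\to y_u)\to y_s)\to(t\to u)\to y_s,\\
(t\to y_t)\to(y_u\to u)\to(y_s\to y_t\to y_u)\to y_s\to t\to u,\\
(y_t\to t)\to(n(y_t)\to y_s)\to n(t)\to y_s,\\
(t\to y_t)\to(y_s\to n(y_t))\to y_s\to n(t).
\end{gathered}$$
These are instances of four fixed consequences of $\mathsf B',\mathsf C,\mathsf I,\mathsf N$. Apply (∗) with the induction hypotheses and then with $\delta_s\Rightarrow\delta_s$.

At the root, apply (∗) to $\alpha\Rightarrow((\alpha\to y_\alpha)\to y_\alpha)$ and $\Gamma_\alpha\Rightarrow(\alpha\to y_\alpha)$. The result is $\mu_\alpha$. There are $O(k)$ uses of (∗), each adding $O(k)$ leaves. Other orders follow by permuting antecedents with $\mathsf B$ and $\mathsf C$. ∎

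**Theorem 2.** *Suppose that $\mathsf B',\mathsf C,\mathsf I$ are theorems of L. Suppose also that either the axioms of L are double-negation free or $\mathsf N$ is a theorem. Then the following are equivalent.*

*(a) There are double-negation-free proofs of $\mathsf B',\mathsf C,\mathsf I$, and of $A^\flat$ for each axiom $A$ that contains a double negation.*

*(b) L admits double-negation elimination.*

*(c) Every theorem of L has a clean proof.*

*If L is finite, they are also equivalent to the following.*

*(d) There is a constant $c$ such that every theorem with a proof of length $m$ has a clean proof of length at most $m+c$.*

*Remark.* By the remark after Lemma 3, the hypotheses hold for every axiomatization of two-valued, infinite-valued, or intuitionistic logic in this language.

*Proof.* Clearly (d) implies (c). A clean proof of a double-negation-free formula is double-negation free, so (c) implies (b). The formulas in (a) are double-negation free, and they are theorems by hypothesis and Lemma 6. Hence (b) implies (a).

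Assume (a). In a given proof, replace each axiom $A$ that contains a double negation by its derivation $A^\flat\cdot\mathsf I\cdots\mathsf I$. We obtain a derivation from double-negation-free formulas that have double-negation-free proofs, and Theorem 1 gives (c). For finite L, the inserted derivations and the proofs in (a) have bounded total length, which gives (d). ∎

Often the formulas $A^\flat$ need no separate verification.

**Corollary 1.** *Suppose that $\mathsf B',\mathsf C,\mathsf I,\mathsf N$ have double-negation-free proofs in L, and that $t$ is double-negation free whenever $n(t)$ occurs in an axiom. Then every theorem of L has a clean proof.*

*Proof.* Given an axiom $A$, form a linear $\alpha$ by putting a new variable in place of the argument of each outermost negation and of each variable occurrence outside negations. Then $A=\alpha\sigma$, where $\alpha$ and the values of $\sigma$ are double-negation free.

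By Lemma 6 and Theorem 1, $\mu_\alpha$ has a double-negation-free proof. The variables of $\alpha$ occur in $\alpha^\flat$ only outside negations, so the step $\mu_\alpha\cdot A=\alpha^\flat\sigma$ is double-negation free too. Since $A=\alpha^\flat\sigma\cdot\mathsf I\cdots\mathsf I$, Theorem 1 applies to every theorem of L. ∎

This covers Frege's system, despite its axioms $x\to n(n(x))$ and $n(n(x))\to x$. That system contains $\mathsf N$, as well as the axioms H1 and H2 of Section 11, which give negation-free proofs of $\mathsf B',\mathsf C,\mathsf I$.

## 7. The Size of Proofs

If a proof reuses its lines heavily, the formulas in Lemma 5 can be exponentially long. With contraposition we can avoid this by treating one inference at a time.

**Theorem 3.** *Let L be a finite system that has $\mathsf B',\mathsf C,\mathsf I,\mathsf N$ as theorems and admits double-negation elimination. Every theorem with a proof of size $S$ has a clean proof of size $O(S^5)$.*

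*Proof.* Begin with fixed double-negation-free proofs of $\mathsf B',\mathsf C,\mathsf I,\mathsf N,\mathsf Q,\mathsf Z$, and of $A^\flat$ for every axiom $A$. We derive $F^\flat$ for each line $F$ of the given proof in turn.

Suppose $F=X\cdot Y$, and let $\alpha$ be the linear formula used to define $F^\flat$. By Lemma 6,
$$F^\flat=\mu_\alpha\cdot\bigl((X^\flat\cdot\mathsf I\cdots\mathsf I)\cdot(Y^\flat\cdot\mathsf I\cdots\mathsf I)\bigr).$$
Replace $\mu_\alpha$ by its proof tree. The resulting tree has double-negation-free leaves of total size $O(S^2)$. Lemma 5 turns it into a derivation of $F^\flat$ with $O(S^2)$ steps, each of size $O(S^2)$. All these steps are double-negation free, including the last.

There are at most $S$ lines to treat. For the final line $T$, apply Lemma 5 once more, to $T^\flat\cdot\mathsf I\cdots\mathsf I$. ∎

## 8. D-Completeness

A system is *D-complete* if every formula provable by modus ponens and substitution is a theorem. For results of this kind, see [3, 6, 9]. The induction in [1, Lemma 1] passes from $\alpha\to\alpha$ and $\beta\to\beta$ to $(\alpha\to\beta)\to(\alpha\to\beta)$. Since premisses are renamed apart, that step loses any variables shared by $\alpha$ and $\beta$. We therefore give an independent argument. Put
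$$\mathsf G=((z\to z)\to(z\to z)\to w)\to w .$$

**Theorem 4.** *If $\mathsf B',\mathsf C,\mathsf I,\mathsf N,\mathsf G$ are theorems of L, then L is D-complete.*

*Proof.* It suffices to show that the theorems are closed under substitution. Every instance of a formula is reached by repeating three operations: replacing a variable by $n(x)$, replacing a variable by $x\to y$ (with $x,y$ new), and identifying two variables.

Let $A$ be a theorem and $p$ one of its variables. By Lemma 6, $A^\flat$ is a theorem for every order of its antecedents. Put first the antecedent belonging to an occurrence $s$ of $p$; it is $p\to y_s$ or $y_s\to p$. In the expression $A^\flat\cdot\mathsf I\cdots\mathsf I$, replace the first $\mathsf I$ by
$$\mathsf N\cdot\mathsf I=n(x)\to n(x)\qquad\text{or}\qquad \mathsf B'\cdot\mathsf I=(x\to y)\to(x\to y).$$
This adds the equation $p=n(x)$ or $p=x\to y$ to those in Lemma 6(ii). So the value is the required instance.

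To identify $p$ and $q$, put first two antecedents belonging to occurrences of $p$ and $q$. Evaluate $\mathsf G\cdot A^\flat\cdot\mathsf I\cdots\mathsf I$, with one $\mathsf I$ for each remaining antecedent. The added equations are $p=z=q$. ∎

**Corollary 2.** *Suppose in addition that L admits double-negation elimination and that $x\to n(n(x))$ and $n(n(x))\to x$ are theorems. Then every formula obtained from a theorem by erasing double negations has a clean proof.*

*Proof.* With modus ponens and substitution, $\mathsf B$, $\mathsf B'$, and $\mathsf N$ permit replacement of provably equivalent subformulas. Apply Theorems 4 and 2. ∎

This strengthens the *strong double-negation elimination* of [1].

## 9. Łukasiewicz's System L1–L3

The axioms are
$$\mathrm{L1}=\mathsf B',\qquad \mathrm{L2}=(n(x)\to x)\to x,\qquad \mathrm{L3}=x\to n(x)\to y .$$

**Theorem 5.** *Every two-valued tautology has a clean proof from L1–L3. Before its last step, the only negated subformulas are variants of*
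$$n(x),\qquad n(x\to y),\qquad n((n(x)\to x)\to x).$$
*The bound in Theorem 2(d) and the bound in Theorem 3 both apply to this system.*

*Proof.* The derivation of D4 in [1, Section 6] contains $\mathsf I$ and $\mathsf C$ as steps 35 and 46. Up to step 46, its negated subformulas are the three listed.

That section also proves $\mathsf N$, there called D5, and D4 itself, which is
$$\mathsf W=(x\to x\to y)\to x\to y.$$
We have $\mathsf C\cdot\mathsf W\cdot\mathsf I=\mathsf G$. By Theorem 4 and the completeness of L1–L3, every tautology is a theorem. Now apply Theorems 1–3. ∎

For several conclusions, concatenate their clean proofs. The only deduced steps containing double negation are then the conclusions themselves. This answers the open question of [1] affirmatively.

Clean proofs of all tautologies also exist from Meredith's single axiom, since L1–L3 have double-negation-free proofs from it [15].

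## 10. Infinite-Valued Logic

The axioms are
$$\begin{aligned}
\mathrm{A1}&=x\to y\to x, &\qquad \mathrm{A3}&=((x\to y)\to y)\to(y\to x)\to x,\\
\mathrm{A2}&=\mathsf B', & \mathrm{A4}&=(n(x)\to n(y))\to y\to x .
\end{aligned}$$
With modus ponens and substitution, they are complete for Łukasiewicz's real-valued semantics [11].

**Theorem 6.** *Every valid formula of infinite-valued logic has a proof from A1–A4 in which, before the last step, negation is applied only to variables.*

*Proof.* The derivations
$$\mathsf C=(\mathrm{A2}\cdot\mathrm{A2})\cdot(\mathrm{A2}\cdot(\mathrm{A2}\cdot\mathrm{A1}\cdot\mathrm{A3})),\qquad \mathsf I=\mathsf C\cdot\mathrm{A1}\cdot\mathrm{A1}$$
contain no negation. The formula $\mathsf N$ is valid, so it is a theorem by the remark after Lemma 3. In view of Theorems 1 and 4, it remains to prove $\mathsf G$.

By Lemma 3, the tight formulas $[\mathsf I]$, $[\mathsf I,\mathsf I]$, and
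$$V=((a\to c)\to w)\to(a\to p)\to(p\to c)\to w$$
are theorems. Put $R=((a\to p)\to(p\to c)\to w)\to r$. Then
$$\begin{aligned}
J&=\mathrm{A2}\cdot\mathrm{A2}\cdot(\mathrm{A3}\cdot[\mathsf I])=(x\to y)\to x\to x,\\
X&=\mathrm{A2}\cdot\mathrm{A1}\cdot V=w\to(a\to p)\to(p\to c)\to w .
\end{aligned}$$
Hence $\mathrm{A2}\cdot X=R\to w\to r$, so $J\cdot(\mathrm{A2}\cdot X)=R\to R$. Finally, $(R\to R)\cdot[\mathsf I,\mathsf I]=\mathsf G$. ∎

For comparison, the algorithm of [1] turned a 45-step proof of the formula DN1 into a 796-line modus ponens proof, although computer search later found a 37-step condensed-detachment proof. Lemma 5 turns any 45-step proof from A1–A4 into a clean proof of at most 50 steps, after the fixed proofs of $\mathsf Q$ and $\mathsf Z$.

## 11. Intuitionistic Logic

The system H of [1] has the axioms
$$\begin{aligned}
\mathrm{H1}&=x\to y\to x, &\qquad \mathrm{H3}&=(x\to n(x))\to n(x),\\
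\mathrm{H2}&=(x\to y\to z)\to(x\to y)\to x\to z, & \mathrm{H4}&=x\to n(x)\to y .
\end{aligned}$$

**Theorem 7.** *Let L be any system of double-negation-free axioms that includes H1 and H2. Then every theorem of L has a clean proof. If L also includes H3 and H4, then L is D-complete.*

*Proof.* The usual combinator definitions give negation-free proofs:
$$\begin{aligned}
\mathsf I&=\mathrm{H2}\cdot\mathrm{H1}\cdot\mathrm{H1}, &\qquad \mathsf B&=\mathrm{H2}\cdot(\mathrm{H1}\cdot\mathrm{H2})\cdot\mathrm{H1},\\
\mathsf C&=\mathrm{H2}\cdot(\mathsf B\cdot\mathsf B\cdot\mathrm{H2})\cdot(\mathrm{H1}\cdot\mathrm{H1}), & \mathsf B'&=\mathsf C\cdot\mathsf B .
\end{aligned}$$
So Theorem 1 applies. Also $\mathsf W=\mathsf C\cdot\mathrm{H2}\cdot\mathsf I$, which gives $\mathsf G$.

From assumptions $x\to y$ and $n(y)$, axiom H4 gives $x\to n(x)$, and H3 gives $n(x)$. Thus $\mathsf N$ is a theorem of H, by the deduction theorem and the remark after Lemma 3. Apply Theorem 4. ∎

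No cut elimination is needed. The argument covers all extensions of H by double-negation-free axioms at once.

## 12. The Limits of Any Criterion

One would like a version of Theorem 2 for all finite systems: an algorithm that assigns to L finitely many formulas whose double-negation-free provability is equivalent to double-negation elimination. Such a test would make the property semidecidable. We show that no such test exists once either hypothesis of Theorem 2 is dropped.

**Theorem 8.** *Consider finite systems whose axioms are two-valued tautologies.*

*(i) Double-negation elimination is not semidecidable for systems with double-negation-free axioms.*

*(ii) It is not semidecidable for systems in which $\mathsf B',\mathsf C,\mathsf I$ have negation-free proofs.*

*(iii) It is undecidable for complete axiomatizations of two-valued logic with double-negation-free axioms. For those that admit it, the least constant in Theorem 2(d) has no bound computable from the axioms.*

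*Proof.* Let $\mathcal M$ be a deterministic two-counter machine whose states are natural numbers. It starts in state $0$ with both counters zero, and its halting state is $h\ne0$. Whether $\mathcal M$ halts is undecidable [8].

Represent $k$ by the numeral $\bar k=y_1\to\cdots\to y_k\to n(x)$, with new variables at each use. Distinct numerals do not unify. Put
$$P(t)=n((t\to t)\to n(t\to t)),\qquad \langle q,a,b\rangle=P(\bar q\to a\to b).$$
Each $P(t)$ is a tautology, and it is double-negation free if $t$ is.

Let $\Gamma$ consist of the start formula $\langle0,\bar0,\bar0\rangle$ and the following rules. An increment of the first counter gives
$$\langle q,a,b\rangle\to\langle q',y\to a,b\rangle .$$
A decrement with zero test gives
$$\langle q,y\to a,b\rangle\to\langle q',a,b\rangle,\qquad \langle q,n(x),b\rangle\to\langle q'',n(x),b\rangle .$$
The second counter is treated likewise. A negation cannot be a major premiss, and a rule cannot unify with the antecedent of a rule. So the steps deducible from $\Gamma$ are exactly the successive configurations of $\mathcal M$.

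Choose new states $d,e,f$. For a tautology $F$ with its own variables, let $\Delta(F)$ consist of
$$\langle d,a,b\rangle\to\langle e,n(a),b\rangle,\qquad \langle e,a,b\rangle\to F .$$
From $\langle d,\bar0,\bar0\rangle$ these rules yield $F$, by way of a step containing $n(n(x))$.

(i) Take $\Gamma$, the rule $\langle h,a,b\rangle\to\langle d,\bar0,\bar0\rangle$, and $\Delta(\langle f,\bar0,\bar0\rangle)$. If $\mathcal M$ does not halt, every theorem is double-negation free. If it halts, $\langle f,\bar0,\bar0\rangle$ is a theorem, and every proof of it contains a double negation. So the system admits elimination exactly when $\mathcal M$ does not halt.

(ii) Replace each bracketed formula $\langle q,a,b\rangle$ in $\Gamma$ by its double negation, which we call a *block*. Add H1, H2, and the *exit rule*
$$n(n(\langle h,a,b\rangle))\to((p\to r)\to p)\to p .$$
Every theorem is built by implication from blocks and variables, with no variable occurring both inside and outside blocks. Unification preserves this form, because blocks unify with each other through their arguments and never unify with implications. Consequently, double-negation-free theorems are negation free.

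Evaluate formulas in an arbitrary Heyting algebra, treating each outermost negation as an atom whose value we may choose. All instances of H1 and H2 have value $1$, and modus ponens preserves value $1$.

Suppose $\mathcal M$ does not halt. Give value $1$ to the instances of blocks of reachable configurations, and $0$ to all other negations. Every instance of every axiom then has value $1$. Hence every negation-free theorem is intuitionistically valid. Every intuitionistically valid implicational formula has a condensed-detachment proof from H1 and H2 [6], so the system admits elimination.

Suppose $\mathcal M$ halts. Then Peirce's law $((p\to r)\to p)\to p$ is a theorem. We show by induction that every deduced step of a double-negation-free proof is intuitionistically valid, so Peirce's law has no such proof.

Each such step is negation free and follows by modus ponens from one instance of each of its two premisses. Instances of H1, H2, and earlier deduced steps have value $1$ however the negations are valued. We can give the remaining instances value $1$ as follows.

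- If neither premiss is the exit rule, give every negation value $1$.
- If the premisses are the exit rule and the start block, give value $1$ just to the instances of the start block.
- In every other case, give every negation value $0$.

The conclusion then has value $1$, and its value does not depend on this choice. Again the system admits elimination exactly when $\mathcal M$ does not halt.

(iii) Take $\Gamma$ and $\langle d,\bar0,\bar0\rangle$. For $j=1,2,3$, add $\Delta(\mathrm Lj)$ and $\langle h,a,b\rangle\to\mathrm Lj$. Each $\mathrm Lj$ has a two-step proof, so the system is complete by Theorem 5. In a double-negation-free proof, the first deduced step that is not a configuration must come from a halting configuration.

If $\mathcal M$ does not halt, $\mathsf I$ therefore has no double-negation-free proof. If $\mathcal M$ halts, L1–L3 have double-negation-free proofs, and Theorems 5 and 2 give elimination. This proves undecidability.

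Finally, $\mathsf I$ has a proof whose length is bounded independently of $\mathcal M$, whereas any clean proof of $\mathsf I$ must contain the whole run of $\mathcal M$. A computable bound on the constant would therefore decide halting. ∎
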